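\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\st}{\,:\,}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Random walks, sign monomials, and the antipodal map]
{Random walks, complex arrangements, sign monomials, and the antipodal map}
\author{Claude}
\date{Autonomous unpublished manuscript}

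\begin{abstract}
Bj\"orner showed that the random walks on a complex hyperplane arrangement,
among them the self-organizing libraries with several shelves, have
diagonalizable transition matrices, with explicit eigenvalues whose
multiplicities are given by a M\"obius function.

We give a short proof by linear algebra. Products of signs supply a basis in
which the transition matrix is triangular, and the multiplicities come from the
trace of a map with at most one fixed point. No semigroup theory, topology or
enumeration of regions is needed. The theorem for real central arrangements and
Zaslavsky's formula are obtained along the way.
\end{abstract}

\maketitle

{\bf Contents}
\begin{enumerate}
\item[1.] Introduction
\item[2.] Complex hyperplane arrangements
\begin{itemize}
\item[2.1] Basics
\item[2.2] Real signs
\item[2.3] Sign monomials
\end{itemize}
\item[3.] Random walks
\begin{itemize}
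\item[3.1] Walks on $\C$-arrangements
\item[3.2] Walks on complexified $\R$-arrangements
\item[3.3] Walks on libraries
\end{itemize}
\item[4.] Appendix
\end{enumerate}

\section{Introduction}

Think of a library with one shelf for each subject, in which neither the order
of the shelves nor the order of the books on a shelf is fixed. A reader takes out
a random set of books. When they come back they go to the front of their shelves,
and the shelves that were touched rise to the top. In all other respects the old
order is kept. With a single shelf and one book at a time, this is Tsetlin's
move-to-front scheme.

The eigenvalues of such chains are partial sums of the borrowing probabilities.
For one shelf, Bidigare, Hanlon and Rockmore \cite{BHR} explained this by means
of walks on real hyperplane arrangements. Brown and Diaconis \cite{BD} proved
that these walks are diagonalizable, and Brown \cite{Br} extended the theory to
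the semigroups known as left regular bands. Bj\"orner \cite{Bj} then introduced
walks on complex arrangements, which account for several shelves. His main
theorem \cite[Theorem 4.10]{Bj}, with its versions for fibers and for libraries
\cite[Theorems 4.11 and 4.12]{Bj}, gives diagonalizability, the eigenvalues,
their multiplicities, and uniqueness of the stationary distribution.

The proof in \cite{Bj} combines Brown's theorem with a complex analogue of
Zaslavsky's formula \cite{Za} for the number of regions. That analogue rests on
a cell decomposition of the sphere \cite{BZ}, on semimodularity, and on
M\"obius-function forms of Alexander duality and of a fiber theorem. The
libraries also require Crapo's complementation theorem.

Parts of this route have since been shortened or redone. Steinberg \cite{St}
gave a brief proof of diagonalizability for left regular bands, which does not
address multiplicities. Athanasiadis and Diaconis \cite{AD} found the
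multiplicities in the real case from traces, with Zaslavsky's formula as input.
Denham \cite{De} constructed eigenvectors in the real case from the structure
theorems of Varchenko and Gelfand \cite{VG} for functions on regions. Margolis,
Saliola and Steinberg \cite{MSS} recovered the complex counting formula within a
general topological theory. In each of these approaches the M\"obius function
enters the multiplicities through a separate counting or structure theorem.
\smallskip

{\em Can one do without such a theorem?} One can, and the idea is the following.
A step of the walk is a map $C\mapsto Z\circ C$. Its trace is its number of fixed
points, and to know this number is to know Zaslavsky's formula. We look instead at
$$C\longmapsto Z\circ(-C),$$
which visibly has one fixed point or none. In a basis that makes the walk
triangular this map is triangular too, and its trace is an alternating sum of the
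multiplicities. Equating the two expressions gives the recursion that defines the
M\"obius function.

The basis is chosen greedily among products of signs, and we never need to know
which products were chosen. Diagonalizability is read off from the same basis.
The argument applies directly to every fiber of every complex arrangement, and it
quotes no result about arrangements, semigroups or lattices.
\smallskip

Several ingredients are borrowed. Polynomials in the signs, and the relation
that a linear dependence imposes on them, are due to Varchenko and Gelfand
\cite{VG}. Their compatibility with the real walk is the theme of Denham's paper
\cite{De}, which is the closest earlier work. The greedy choice is the usual
selection of standard monomials in Gr\"obner basis theory. Our step for
diagonalizability is Steinberg's argument \cite{St}, carried over from semigroup
elements to monomials. The action of $C\mapsto -C$ on the eigenspaces of real
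walks was studied by Reiner, Saliola and Welker \cite[Chapter IV]{RSW}. What we
have not seen elsewhere is the use of this symmetry to {\em determine} the
multiplicities, and the remark (Lemma \ref{signs}) that the complex walks depend
on only one real sign for each hyperplane.

The results of \cite{Bj} on greedoids form a separate subject and are not treated
here.

\section{Complex hyperplane arrangements}

\subsection{Basics}

We recall the definitions from \cite{BZ,Bj}. An arrangement is given by nonzero
linear forms $\ell_1,\dots,\ell_t$ on $\C^d$. It need not be essential.

Give a complex number the sign $i$ if its imaginary part is positive, the sign
$j$ if its imaginary part is negative, and its usual sign $+$, $-$ or $0$ if it
is real. The five signs are partially ordered by putting $0$ below $+$ and $-$,
and both of these below $i$ and $j$. The {\em sign vector} $\si(z)$ of $z\in\C^d$
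lists the signs of $\ell_1(z),\dots,\ell_t(z)$. The {\em composition} $Z\circ W$
of two sign vectors has $k$th entry $W_k$ if $W_k>Z_k$, and $Z_k$ otherwise.
Looking at one entry at a time, one sees that
\begin{equation}\label{move}
\si(z)\circ\si(u)=\si(z+\delta u)\qquad\text{for all small }\delta>0 .
\end{equation}
We write $-\si(z)$ for $\si(-z)$.

The {\em augmented intersection lattice} $L$ consists of all intersections of the
real subspaces
$$H_k=\{z\st \ell_k(z)=0\}\quad\text{and}\quad
H_k^{\R}=\{z\st \Im\ell_k(z)=0\},$$
ordered by inclusion, with top element $\ho=\C^d$. Its M\"obius function is
defined, for $Y\le X$, by the recursion
\begin{equation}\label{mobius}
\sum_{Y\le Y'\le X}\mu(Y',X)=
\begin{cases}1,&\text{if }Y=X,\\ 0,&\text{if }Y<X.\end{cases}
\end{equation}
The smallest member of $L$ containing $z$ depends only on $Z=\si(z)$ and is
denoted by $\spa(Z)$. Every member of $L$ is a span, because a real vector space
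is not a finite union of proper subspaces.

From now on we fix $X\in L$. The {\em fiber} $\Fib(X)=\si(X)$ is the set of sign
vectors with span at most $X$. By (\ref{move}) it is closed under composition.
The sign vectors with span equal to $X$ are called {\em states}.

\subsection{Real signs}

Let $K=\{k\st X\not\subseteq H_k\}$. For $k\in K$ define a nonzero real linear
form on $X$ by
$$f_k=\begin{cases}
\Im\ell_k|_X,&\text{if }X\not\subseteq H_k^{\R},\\
\Re\ell_k|_X,&\text{if }X\subseteq H_k^{\R}.
\end{cases}$$
Its kernel is $X\cap H_k^{\R}$ in the first case and $X\cap H_k$ in the second,
so it belongs to $L$.

For $Z=\si(z)$ with $z\in X$, let $x_k(Z)\in\{1,-1,0\}$ be the sign of $f_k(z)$.
This depends only on $Z_k$: the values $1,-1$ correspond to $Z_k=i,j$ in the first
case and to $Z_k=+,-$ in the second. For $Z\in\Fib(X)$ and $S\subseteq K$ put
$$Z^0=\{k\in K\st x_k(Z)=0\},\qquad X_S=\bigcap_{k\in S}\ker f_k\in L,$$
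where $X_\emptyset=X$. Then
\begin{equation}\label{zero}
\spa(Z)\le X_S\quad\Longleftrightarrow\quad S\subseteq Z^0 .
\end{equation}

\begin{lem}\label{signs}
Let $Z\in\Fib(X)$ and let $C$ be a state.
\begin{enumerate}
\item $Z$ is a state if and only if $Z^0=\emptyset$.
\item $C$ is determined by the numbers $x_k(C)$, $k\in K$.
\item $-C$ and $Z\circ C$ are states. We have $x_k(-C)=-x_k(C)$ and
$$x_k(Z\circ C)=\begin{cases}x_k(C),&\text{if }k\in Z^0,\\
x_k(Z),&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $k\in Z^0$, then $\spa(Z)\le\ker f_k<X$. Conversely, if $Z=\si(z)$ has
span less than $X$, then $z$ lies in some $H_k$ or $H_k^{\R}$ that does not
contain $X$. In either case $k\in K$ and $f_k(z)=0$.

(2) For $k\in K$ the nonzero number $x_k(C)$ determines $C_k$, and for
$k\notin K$ we have $C_k=0$.

(3) The formulas follow from (\ref{move}) and the linearity of $f_k$. By (1) they
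show that $-C$ and $Z\circ C$ are states.
\end{proof}

Each entry of a state is maximal among the signs that occur on $X$ in its
position, whereas $Z<Z\circ C$ entrywise if $Z$ is not a state. So the states are
the maximal elements of $\Fib(X)$, as in \cite{Bj}.

\subsection{Sign monomials}

Let $U$ be the vector space of real functions on the set of states. For
$S\subseteq K$ we have the {\em monomial} $x_S=\prod_{k\in S}x_k\in U$, with
$x_\emptyset=1$. Lemma \ref{signs}(3) gives
\begin{equation}\label{action}
x_S(Z\circ C)=\begin{cases}
x_S(C),&\text{if }S\subseteq Z^0,\\
\pm\, x_{S\cap Z^0}(C),&\text{otherwise,}
\end{cases}
\end{equation}
where the sign does not depend on $C$.

\begin{lem}\label{monomials}
\leavevmode
\begin{enumerate}
\item The monomials span $U$.
\item If the forms $f_k$, $k\in S$, are linearly dependent, then $x_S$ is a linear
combination of monomials $x_T$ with $T\subsetneq S$.
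\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{signs}, the function $\prod_{k\in K}(x_k+x_k(C))$ is nonzero at
the state $C$ and at no other state.

(2) Let $\sum_{k\in S}a_kf_k=0$ be a nontrivial relation, and choose $s_k=\pm1$
with $a_ks_k\ge0$. No state $\si(z)$ has $x_k=s_k$ for all $k\in S$, since that
would give $\sum a_kf_k(z)>0$. Hence $\prod_{k\in S}(x_k+s_k)=0$ in $U$. Now
expand the product.
\end{proof}

\section{Random walks}

\subsection{Walks on $\C$-arrangements}

Let $w$ be a probability distribution on $\Fib(X)$. The walk moves from the state
$C$ to the state $Z\circ C$, where $Z$ is drawn from $w$. Its transition matrix is
$$P_w(C,D)=\sum_{Z\st Z\circ C=D}w_Z .$$
For $Y\le X$ let $\ep_Y=\sum_{Z\st\spa(Z)\le Y}w_Z$, the mass that $w$ places on
$Y$. The case $X=\C^d$ of the following result is \cite[Theorem 4.10]{Bj}.

\begin{thm}\label{main}
For every $X\in L$ and every probability distribution $w$ on $\Fib(X)$:
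\begin{enumerate}
\item $P_w$ is diagonalizable over $\R$.
\item $\displaystyle\det(\la I-P_w)=\prod_{Y\le X}(\la-\ep_Y)^{|\mu(Y,X)|}$.
\item The stationary distribution is unique if and only if $\ep_Y<1$ for all
$Y<X$.
\end{enumerate}
\end{thm}

\begin{proof}
{\em The basis.} For $S\subseteq K$ write $\ep(S)=\ep_{X_S}$. By (\ref{zero}),
\begin{equation}\label{eps}
\ep(S)=\sum_{Z\st S\subseteq Z^0}w_Z .
\end{equation}
List the subsets of $K$ by decreasing $\ep(S)$, breaking ties by increasing size
and then arbitrarily. By (\ref{eps}), every set comes after its proper subsets.
Call $S$ and $x_S$ {\em standard} if $x_S$ is not in the linear span of the
earlier monomials. The standard monomials form a basis of $U$, by Lemma
\ref{monomials}(1). The expansion of any $x_T$ in this basis involves only sets
that come no later than $T$.
\smallskip

{\em Diagonalizability.} The matrix $P_w$ acts on $U$ by
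$(P_wg)(C)=\sum_Z w_Z\,g(Z\circ C)$. By (\ref{action}),
$$P_w\,x_S=\ep(S)\,x_S+\sum_{Z\st S\not\subseteq Z^0}\pm\, w_Z\,x_{S\cap Z^0}.$$
For each $Z$ in the last sum, (\ref{eps}) gives $\ep(S\cap Z^0)\ge\ep(S)+w_Z$. So
each nonzero term of that sum is a combination of standard monomials $x_T$ with
$\ep(T)>\ep(S)$. Group the basis according to the distinct values
$\la_1>\dots>\la_r$ of $\ep$. Then $P_w$ is block triangular with diagonal blocks
$\la_1I,\dots,\la_rI$. It follows that $(P_w-\la_1I)\cdots(P_w-\la_rI)=0$, which
proves (1). It also follows that
\begin{equation}\label{charpoly}
\det(\la I-P_w)=\prod_{Y\le X}(\la-\ep_Y)^{m_Y},
\end{equation}
where $m_Y$ is the number of standard sets $S$ with $X_S=Y$.
\smallskip

{\em Multiplicities.} Given $Y\le X$, choose $Z$ with $\spa(Z)=Y$ and define
$R:U\to U$ by
$$(Rg)(C)=g(Z\circ(-C)).$$
We compute the trace of $R$ in two bases.

In the basis of indicator functions, the trace counts the states with
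$Z\circ(-C)=C$. If $Y=X$, then $Z^0=\emptyset$ and the only solution is $C=Z$. If
$Y<X$, then $Z^0$ contains some $k$, and there is no solution because
$x_k(Z\circ(-C))=-x_k(C)$. Thus $\tr R$ is the right-hand side of (\ref{mobius}).

Now take the standard monomials. By (\ref{zero}) and (\ref{action}), we have
$Rx_S=(-1)^{|S|}x_S$ if $Y\le X_S$. Otherwise $Rx_S=\pm x_T$ with
$T\subsetneq S$, which contributes nothing to the trace. Moreover, for standard
$S$ the forms $f_k$, $k\in S$, are independent by Lemma \ref{monomials}(2), so
$|S|=\dim X-\dim X_S$ (real dimensions). Hence
$$\tr R=\sum_{Y\le Y'\le X}(-1)^{\dim X-\dim Y'}\,m_{Y'} .$$
This holds for all $Y\le X$, so comparison with (\ref{mobius}) gives
$$(-1)^{\dim X-\dim Y}\,m_Y=\mu(Y,X).$$
Therefore $m_Y=|\mu(Y,X)|$, and (\ref{charpoly}) becomes (2).
\smallskip

{\em Stationarity.} Every finite Markov chain has a stationary distribution. If
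$\ep_Y<1$ for all $Y<X$, then $1$ is a simple eigenvalue by (2), so there is only
one. Suppose instead that $\ep_Y=1$ for some $Y<X$. By Lemma \ref{signs}(1) and
(\ref{zero}) we have $Y\le\ker f_k$ for some $k$, and then the walk never changes
$x_k$. The sets of states with $x_k=1$ and with $x_k=-1$ are exchanged by
$C\mapsto-C$, so both are nonempty, and each carries a stationary distribution.
\end{proof}

\begin{rem}
The condition in (3) says that $w$ is not concentrated on any $\ker f_k$. For
$X=\C^d$ these are the hyperplanes $H_k^{\R}$. This is how the hypothesis that
\cite[Theorem 4.10]{Bj} inherits from the real case has to be read. The complex
hyperplanes $H_k$ would not do: for the form $\ell_1(z)=z$ on $\C$ and $w_+=1$
there is no mass on $H_1$, yet $P_w$ is the $2\times2$ identity matrix.

For fibers, the hypothesis in \cite{Bj} is that the sign vectors of positive
probability generate $\Fib(X)$. This implies the condition in (3), since for
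$Y<X$ the set $\Fib(Y)$ is closed under composition and contains no state.
\end{rem}

\begin{rem}\label{zaslavsky}
Comparing degrees in (2), we find that the number of states is
$\sum_{Y\le X}|\mu(Y,X)|$. So the complex Zaslavsky formula
\cite[Theorem 3.6]{Bj}, on which the earlier proof depends, is here a
consequence. So is the alternation in sign of $\mu$.
\end{rem}

\subsection{Walks on complexified $\R$-arrangements}

Suppose that the forms $\ell_k$ have real coefficients. Let $h_k$ be the kernel
of $\ell_k$ in $\R^d$, and let $\La$ be the lattice of intersections of the
$h_k$, ordered by inclusion, with top element $\ho=\R^d$. For $\al\le\be$ in
$\La$ put
$$V(\al,\be)=\{z\in\C^d\st \Im z\in\al,\ \Re z\in\be\}.$$
Since $H_k=V(h_k,h_k)$ and $H_k^{\R}=V(h_k,\ho\,)$, these spaces are exactly the
members of $L$, and they are ordered componentwise. The next statement gives the
spectrum in \cite[Theorem 4.11]{Bj}. The other assertions of that theorem are
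covered by parts (1) and (3) of Theorem \ref{main}.

\begin{cor}\label{fiber}
Let $X=V(\pi,\ho\,)$ with $\pi\in\La$. The eigenvalues of $P_w$ are the numbers
$\ep_{V(\al,\be)}$ with $\al\le\pi\le\be$, and the pair $(\al,\be)$ contributes
the positive multiplicity $|\mu_\La(\al,\pi)\,\mu_\La(\be,\ho\,)|$.
\end{cor}

\begin{proof}
The kernel of $f_k$ is $V(\pi,h_k)$ if $\pi\subseteq h_k$, and
$V(\pi\cap h_k,\ho\,)$ otherwise. So every $X_S$ is a space $V(\al,\be)$ with
$\al\le\pi\le\be$, and no other spaces contribute to (\ref{charpoly}). For such a
pair, the interval of $L$ from $V(\al,\be)$ to $X$ is the product
$[\al,\pi]\times[\be,\ho\,]$. Apply (M1) and (M2) of the Appendix.
\end{proof}

If $\pi$ is the bottom element of $\La$, then all the $\ell_k$ are real on $X$ and
the states are the regions of the real arrangement. In this case Theorem
\ref{main} is the theorem of \cite{BHR,BD} for central arrangements, and Remark
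\ref{zaslavsky} is Zaslavsky's formula.

\subsection{Walks on libraries}

Let $\pi$ be a partition of the set $[n]$ of books into shelves. A
{\em configuration} consists of a linear order of the shelves and a linear order
of the books on each shelf. A set $E\subseteq[n]$ is borrowed with probability
$w_E$ and returned as described in the Introduction. Write $\overline E$ for the
union of the shelves that meet $E$. For partitions, $\al\le\be$ means that $\be$
refines $\al$. We now obtain \cite[Theorem 4.12]{Bj}.

\begin{cor}\label{library}
The library walk is diagonalizable. Its eigenvalues are indexed by the pairs of
partitions with $\al\le\pi\le\be$, and
$$\ep_{(\al,\be)}=\sum w_E,$$
summed over all $E$ such that $E$ is a union of blocks of $\be$ and $\overline E$
is a union of blocks of $\al$. The pair $(\al,\be)$ contributes the multiplicity
$$\prod_{A\in\al}(q_A-1)!\ \prod_{B\in\be}(|B|-1)!\,,$$
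where $q_A$ is the number of shelves contained in the block $A$.

The stationary distribution is unique if and only if, among the sets $E$ with
$w_E>0$, any two books on the same shelf are separated by some $E$, and any two
shelves are separated by some $\overline E$.
\end{cor}

\begin{proof}
Take the forms $z_a-z_b$, $a<b$, on $\C^n$. Then $\La$ is the lattice of
partitions of $[n]$, a partition standing for the space of real vectors that are
constant on its blocks. Let $X=V(\pi,\ho\,)$.

Given $z\in X$, put book $a$ at the point $z_a$ of the complex plane. The books
of each shelf then lie on a horizontal line. The real form $f_{ab}$ is
$\Re(z_a-z_b)$ if $a$ and $b$ share a shelf, and $\Im(z_a-z_b)$ if they do not.
So a state records the order of the books on each shelf from left to right, and
the order of the shelves from top to bottom. In other words, the states are the
configurations.

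Let $u_E\in X$ have real part $-\mathbf 1_E$ and imaginary part
$\mathbf 1_{\overline E}$, where $\mathbf 1$ denotes an indicator vector. For
small $\delta>0$, the point $u_E+\delta z$ has the shelves meeting $E$ on top and
the books of $E$ at the front of their shelves, while all other comparisons are
as in $z$. By (\ref{move}), borrowing $E$ is the step
$C\mapsto\si(u_E)\circ C$.

Finally, $u_E\in V(\al,\be)$ exactly when $E$ is a union of blocks of $\be$ and
$\overline E$ is a union of blocks of $\al$. The assertions now follow from
Theorem \ref{main}, Corollary \ref{fiber} and (M3).
\end{proof}

\begin{ex}
Take the three-book library $\pi=(1,2\mid 3)$ of \cite[Example 4.13]{Bj}, with
$w_\emptyset=w_{123}=0$. Let $x=1$ if book $1$ precedes book $2$, let $y=1$ if
their shelf is on top, and let these functions be $-1$ otherwise. The monomials
$1,x,y,xy$ form a basis, and
\begin{align*}
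P_w\,1&=1,\\
P_w\,x&=(w_1+w_{13}-w_2-w_{23})+(w_3+w_{12})\,x,\\
P_w\,y&=(w_1+w_2+w_{12}-w_3)+(w_{13}+w_{23})\,y,\\
P_w\,xy&=(w_1-w_2)+(w_{12}-w_3)\,x+(w_{13}-w_{23})\,y .
\end{align*}
The eigenvalues $1$, $w_3+w_{12}$, $w_{13}+w_{23}$ and $0$ appear on the diagonal.
If, say, $w_3+w_{12}$ coincides with the eigenvalue $0$, then the coefficient
$w_{12}-w_3$ that links the two vanishes as well. This is how the proof rules out
Jordan blocks.
\end{ex}

\section{Appendix}

Theorem \ref{main} uses only the definition (\ref{mobius}) of the M\"obius
function. To make its values explicit in the two corollaries we used the
following classical facts.

\begin{enumerate}
\item[(M1)] For finite posets $P$ and $Q$,
$$\mu_{P\times Q}((p,q),(p',q'))=\mu_P(p,p')\,\mu_Q(q,q').$$
See \cite[Proposition 3.8.2]{EC1}.
\item[(M2)] The M\"obius function of a finite geometric lattice is nonzero on
every interval \cite[Section 7]{Ro}. This applies to $\La$, whose opposite is a
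geometric lattice.
\item[(M3)] If the set partition $\be$ refines $\al$, and the block $A$ of $\al$
contains $n_A$ blocks of $\be$, then
$|\mu(\al,\be)|=\prod_{A\in\al}(n_A-1)!$ in the lattice of partitions. See
\cite[Example 3.10.4]{EC1}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AD} C. A. Athanasiadis and P. Diaconis,
{\em Functions of random walks on hyperplane arrangements},
Adv. in Appl. Math. {\bf 45} (2010), 410--437; arXiv:0912.1686.

\bibitem{BHR} P. Bidigare, P. Hanlon and D. Rockmore,
{\em A combinatorial description of the spectrum for the Tsetlin library and its
generalization to hyperplane arrangements},
Duke Math. J. {\bf 99} (1999), 135--174.

\bibitem{Bj} A. Bj\"orner,
{\em Random walks, arrangements, cell complexes, greedoids, and self-organizing
libraries}, in: Building Bridges, Bolyai Soc. Math. Stud. {\bf 19}, Springer,
2008, 165--203. Theorem numbers refer to arXiv:0805.0083.

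\bibitem{BZ} A. Bj\"orner and G. M. Ziegler,
{\em Combinatorial stratification of complex arrangements},
J. Amer. Math. Soc. {\bf 5} (1992), 105--149.

\bibitem{Br} K. S. Brown,
{\em Semigroups, rings, and Markov chains},
J. Theoret. Probab. {\bf 13} (2000), 871--938.

\bibitem{BD} K. S. Brown and P. Diaconis,
{\em Random walks and hyperplane arrangements},
Ann. Probab. {\bf 26} (1998), 1813--1854.

\bibitem{De} G. Denham,
{\em Eigenvectors for a random walk on a hyperplane arrangement},
Adv. in Appl. Math. {\bf 48} (2012), 312--324; arXiv:1010.0232.

\bibitem{MSS} S. Margolis, F. Saliola and B. Steinberg,
{\em Cell complexes, poset topology and the representation theory of algebras
arising in algebraic combinatorics and discrete geometry},
Mem. Amer. Math. Soc. {\bf 274} (2021), no. 1345; arXiv:1508.05446.

\bibitem{RSW} V. Reiner, F. Saliola and V. Welker,
{\em Spectra of symmetrized shuffling operators},
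Mem. Amer. Math. Soc. {\bf 228} (2014), no. 1072.

\bibitem{Ro} G.-C. Rota,
{\em On the foundations of combinatorial theory I. Theory of M\"obius functions},
Z. Wahrscheinlichkeitstheorie Verw. Gebiete {\bf 2} (1964), 340--368.

\bibitem{EC1} R. P. Stanley,
{\em Enumerative Combinatorics, Vol. 1}, second edition,
Cambridge Univ. Press, 2012.

\bibitem{St} B. Steinberg,
{\em A simple proof of Brown's diagonalizability theorem}, arXiv:1010.0716.

\bibitem{VG} A. N. Varchenko and I. M. Gelfand,
{\em Heaviside functions of a configuration of hyperplanes},
Funct. Anal. Appl. {\bf 21} (1987), 255--270.

\bibitem{Za} T. Zaslavsky,
{\em Facing up to arrangements: face-count formulas for partitions of space by
hyperplanes}, Mem. Amer. Math. Soc. {\bf 1} (1975), no. 154.

\end{thebibliography}

\end{document}
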